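\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
\Large\textsc{\textbf{Transgression of the Almost Holonomic Pendulum for All Time and Beyond All Orders}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\vskip 0.7cm}

\begin{abstract}
In Tatarinov's theory of weakly nonholonomic systems the constraints are integrable when a parameter $\eps$ vanishes, and for $\eps\ne0$ the integration constants drift (transgression). For the almost holonomic pendulum this drift has been computed formally to third order, for amplitudes of order $\eps$, and tested numerically on times of order $1/\eps$.

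We prove that oscillations of finite amplitude are described by quadratures, with an exponentially small error, on an infinite time interval. For any $\eps$, almost every motion eventually obeys the same normal form. Exponential accuracy is the limit of the method: the motion that arrives along the catenary without oscillating leaves with amplitude coefficient asymptotic to $\Lambda\eps^{1/6}e^{-\kappa/\eps}$, where $\kappa=1.198\ldots$ and $3.32<\Lambda<3.33$, and the normalizing series diverges. We also correct one coefficient of the known third order formula.
\end{abstract}

\subsection{Introduction}

Weakly nonholonomic systems were singled out by Ya.~V.~Tatarinov in 1986 and studied in~\cite{T1,T2}. In suitable coordinates their constraints read
\begin{equation*}
\dot q_{n+j}=\eps\sum_{i=1}^{n}c_{ji}(q,\eps)\,\dot q_i,\qquad j=1,\ldots,m.
\end{equation*}
For $\eps=0$ the coordinates $q_{n+j}$ are constant and label a family of holonomic systems. Their slow evolution for $\eps\ne0$ is known as transgression.

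A model example, with time-dependent constraints, is the almost holonomic pendulum. It was treated by Kuleshov and Ulyatovskaya~\cite{KU} and by Kuleshov and Vidov~\cite{KV}. To a first approximation its instant center of rotation travels along a catenary. In~\cite{KV} the equations are normalized to third order for amplitudes $O(\eps)$, and numerical integration is used to argue that the error is $O(\eps^4)$ for $0\le t\le1/\eps$. We know of no stronger result for this system.

Here we obtain proved estimates of every order, and of exponential order, for finite amplitudes and for all future time (Theorem~\ref{th1}). They give the curve that replaces the catenary (Corollary~\ref{cor1}) and a corrected third order formula (Corollary~\ref{cor2}). We then describe almost all motions for arbitrary $\eps$ (Theorem~\ref{th2}). Finally we compute the exponentially small effect that no normal form detects (Theorem~\ref{th3}).

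The methods have a long history. Exponentially accurate averaging is due to Neishtadt~\cite{N1}; versions near an elliptic slow manifold are in~\cite{GL,KW}, and the limiting values of adiabatic invariants are considered in~\cite{Su}. We adapt this iteration to a pendulum of unbounded length, and control the phase and the drift as well as the action. The leading term of the drift is what classical averaging gives on times $1/\eps$. We know~\cite{T1,T2} only through later accounts and claim no priority for that term. Matching at a complex singularity follows Kruskal and Segur~\cite{KS}, and its connection with the late terms of a divergent series follows Hakim and Mallick~\cite{HM}. The resulting Stokes constant is usually found by computer, as in~\cite{BCGS}; here it is enclosed by hand.

\subsection{Almost Holonomic Pendulum}

The system is a massless lamina in a vertical plane, with a heavy particle and two perpendicular blades. One blade slides on the lamina with speed $\eps v>0$. Let $\varphi$ be the angle of the lamina, $(x,y)$ the position of the instant center, and $(\xi,r)$ its position relative to the particle in axes fixed to the lamina. The equations of motion are~\cite{KV}
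\begin{equation}\label{orig}
\begin{gathered}
(\xi^2+r^2)\ddot\varphi+\xi\dot\xi\dot\varphi+gr\sin\varphi-g\xi\cos\varphi=0,\\
\dot x=\dot\xi\cos\varphi,\qquad \dot y=\dot\xi\sin\varphi,\qquad\dot\xi=\eps v.
\end{gathered}
\end{equation}
After scaling, and replacing $\eps v/\sqrt{gr}$ by $\eps$, we may take $g=r=v=1$. Put
\begin{equation*}
\begin{gathered}
l=\sqrt{1+\xi^2},\qquad \alpha=\arctan\xi,\qquad \psi=\varphi-\alpha,\\
\mu=\eps l^{-1/2},\qquad a=\mu\cos\alpha,\qquad b=\mu\sin\alpha.
\end{gathered}
\end{equation*}
The first equation becomes $d(l\dot\varphi)/dt+\sin\psi=0$. Let us pass to the time $\tau$ with $d\tau=dt/\sqrt l$ and $\tau=0$ at $\xi=0$. A prime will denote $d/d\tau$. We have $l'=bl$, $a'=-\frac32ab$ and $b'=a^2-\frac12b^2$. In terms of $P=\varphi'$ and $X=x-lbP$ we obtain
\begin{equation}\label{sys}
\begin{gathered}
\psi'=P-a,\qquad P'=-\sin\psi-\tfrac12bP,\qquad X'=\mu(\cos\psi-aP),\\
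\alpha'=a,\qquad \mu'=-\tfrac12b\mu.
\end{gathered}
\end{equation}
This system is autonomous and analytic up to $\alpha=\pm\pi/2$, $\mu=0$, that is, up to $\xi=\pm\infty$. Eliminating $P$ gives
\begin{equation}\label{second}
\psi''+\tfrac12b\psi'+\sin\psi=ab.
\end{equation}
The function $h=\frac12P^2+1-\cos\psi$ satisfies
\begin{equation}\label{hprime}
h'=-\tfrac12bP^2-a\sin\psi.
\end{equation}
Since $y'=l(a\sin\psi+b\cos\psi)$, the position of the instant center is given exactly by
\begin{equation}\label{xy}
x=X+lbP,\qquad y=y_*+l(1-h),\qquad y_*={\rm const}.
\end{equation}
The second relation is the energy integral.

For $\mu=0$ we have a simple pendulum. In the libration region $h=2k^2<2$ its action $\rho\in[0,8/\pi)$ and angle $\theta$ are defined by
\begin{equation}\label{aa}
\begin{gathered}
\rho=\frac8\pi\bigl(E-(1-k^2)K\bigr),\\
\sin\frac\psi2=k\operatorname{sn}\Bigl(K+\frac{2K\theta}\pi\Bigr),\qquad
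P=2k\operatorname{cn}\Bigl(K+\frac{2K\theta}\pi\Bigr),
\end{gathered}
\end{equation}
where $K,E$ are the complete elliptic integrals of modulus $k$. The frequency is $\omega=\pi/(2K)=1-\rho/8+O(\rho^2)$, and the mean over $\theta$ of $\cos\psi$ is $\langle\cos\psi\rangle=2E/K-1$. Let $\zeta=\zeta_1+i\zeta_2=\sqrt{2\rho}\,e^{i\theta}$. Formulas~\eqref{aa} define an area-preserving map $(\psi,P)=B(\zeta)$. It is classical that $B$ is real analytic, also at the origin, where $B=(\zeta_1,-\zeta_2)+O(|\zeta|^3)$. The angle $\psi$ is understood modulo $2\pi$. The letters $C,c$ denote positive constants that may change from line to line.

\subsection{Normal Form of Arbitrary Order}

Let us fix $\rho_1<8/\pi$. Constants in this section depend only on $\rho_1$. A pair $(F,f)$ of functions of $(\zeta,\alpha,\mu)$ will stand for the vector field
$F_{\zeta_1}\partial_{\zeta_2}-F_{\zeta_2}\partial_{\zeta_1}+f\partial_X$. Put
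\begin{equation*}
V_0=(h,0)=\omega\partial_\theta,\qquad
S=a\partial_\alpha-\tfrac12b\mu\partial_\mu-\tfrac14b(\zeta_1\partial_{\zeta_1}+\zeta_2\partial_{\zeta_2}).
\end{equation*}
The first two equations of~\eqref{sys} have divergence $-b/2$, and so does the $\zeta$-part of $S$. Hence the field of~\eqref{sys} is $V_0+S+W_0$, where
\begin{equation*}
W_0=\bigl(-aP+bF_0(\zeta),\ \mu(\cos\psi-aP)\bigr),\qquad F_0(0)=0.
\end{equation*}
The field generated by $F_0$ is $-\frac12P\partial_P+\frac14(\zeta_1\partial_{\zeta_1}+\zeta_2\partial_{\zeta_2})$. It is invariant under $\zeta_2\mapsto-\zeta_2$, so $F_0$, like $P$, is odd in $\zeta_2$. Therefore $\langle W_0\rangle=(0,\mu\langle\cos\psi\rangle)$. With $\{F,G\}=F_{\zeta_1}G_{\zeta_2}-F_{\zeta_2}G_{\zeta_1}$, the commutators are
\begin{equation*}
\begin{aligned}
{}[(F,f),(G,g)]&=\bigl(\{F,G\},\ \{F,g\}-\{G,f\}\bigr),\\
[S,(F,f)]&=\bigl(SF+\tfrac12bF,\ Sf\bigr).
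\end{aligned}
\end{equation*}

Suppose the field has been brought to the form $V_0+S+Q_n+W_n$, where $Q_n$ and $W_n$ are pairs and $Q_n$ is independent of $\theta$; initially $Q_0=0$. The pair
\begin{equation*}
Z=\frac1{2\pi\omega}\int_0^{2\pi}(\beta-\pi)\,W_n(e^{i\beta}\zeta,\alpha,\mu)\,d\beta,
\end{equation*}
computed componentwise, solves $[V_0,Z]=W_n-\langle W_n\rangle$. Let $Z^t$ be its flow. By Taylor's formula, the pullback by $Z^1$ has the same form, with $Q_{n+1}=Q_n+\langle W_n\rangle$ and
\begin{equation}\label{step}
W_{n+1}=\int_0^1(Z^t)^*\bigl[Z,\ S+Q_n+tW_n+(1-t)\langle W_n\rangle\bigr]\,dt.
\end{equation}
By induction, $W_n$ is divisible by $\mu^{n+1}$.

Let us estimate this process. Let $D_d$ be the set of complex $(\zeta_1,\zeta_2,\alpha,\mu)$ such that $|\mu|<md$ and $(\zeta_1,\zeta_2,\alpha)$ lies within Euclidean distance $d$ of the real set $\{\rho\le\rho_1,\ |\alpha|\le\pi/2\}$. Here $m\le1$ will be chosen below. These domains are invariant under real rotations of $\zeta$. Put $\|(F,f)\|_d=\sup_{D_d}(|F|+|f|)$. Fix $d_0$ so that $B$, $F_0$, $\omega$ and $1/\omega$ are holomorphic and bounded on $D_{4d_0}$. Then $\|W_0\|_{4d_0}\le Cm$ and $\|Z\|_d\le C\|W_n\|_d$. Cauchy's inequalities give
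\begin{equation*}
\|[Z,S]\|_{d-\delta}\le\frac{Cm}{\delta}\|Z\|_d,\qquad
\|[Z,W]\|_{d-\delta}\le\frac{C}{\delta^2}\|Z\|_d\|W\|_d .
\end{equation*}
For $d\le3d_0$ they also give $\|[Z,Q_1]\|_{d-\delta}\le Cm\delta^{-1}\|Z\|_d$, because $Q_1=\langle W_0\rangle$ is $O(m)$ on the larger domain $D_{4d_0}$.

If $\|Z\|_d\le c\delta^2$ and $0\le t\le1$, then $Z^t$ maps $D_{d-2\delta}$ into $D_{d-\delta}$. It has the form $(\zeta,X)\mapsto(\phi(\zeta),X+\chi(\zeta))$, with $\phi$ symplectic and $|\chi|\le\|Z\|_d$. Thus
\begin{equation*}
(Z^t)^*(F,f)=\bigl(F\circ\phi,\ f\circ\phi-\{F\circ\phi,\chi\}\bigr),\qquad
\|(Z^t)^*W\|_{d-3\delta}\le2\|W\|_{d-\delta}.
\end{equation*}

We make the first step with $\delta=d_0/3$ and obtain $\|W_1\|_{3d_0}\le Cm^2$. We then make $N$ further steps with $\delta=d_0/(3N)$. As long as $Q_n-Q_1$ and $W_n$ have norms at most $2\|W_1\|_{3d_0}$, formula~\eqref{step} yields
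\begin{equation*}
\|W_{n+1}\|_{d-3\delta}\le C(mN+m^2N^2)\|W_n\|_d .
\end{equation*}
Take $m=c/N$ with $c$ small. Then the factor is at most $1/2$ and the smallness condition on $Z$ holds, so the induction continues.

On $D_{2d_0}$ we end with $Q_{N+1}-Q_1=O(m^2)$ and $W_{N+1}=O(m^2)$. The total change of variables differs from the identity by $O(m+Nm^2)=O(m)$. These three quantities are divisible by $\mu^2$, $\mu^{N+2}$ and $\mu$ respectively. By the Schwarz lemma they are bounded by $C|\mu|^2$, $(CN|\mu|)^{N+2}$ and $C|\mu|$. On $D_{d_0}$ the same bounds hold for their derivatives in $\zeta,\alpha$ of any fixed order.

Two properties survive every step. First, all the fields are tangent to the sets $\zeta=0$, $\alpha=\pm\pi/2$. The change of $\zeta$ therefore vanishes there, and is $O(\mu(|\zeta|+\cos\alpha))$. Second, the reflection $(\zeta_1,\alpha,X)\mapsto(-\zeta_1,-\alpha,-X)$ reverses $V_0,S,Q_n,W_n$ and preserves $Z$. The change of variables therefore commutes with it. Thus we have proved the following.

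\begin{lemma}\label{lem}
There is $C_1=C_1(\rho_1)$ such that for every $N\ge1$ and $0\le\mu\le1/(C_1N)$ a real analytic substitution
\begin{equation*}
(\psi,P)=\Phi_N(\zeta,\alpha,\mu),\qquad X=\widetilde X+G_N(\zeta,\alpha,\mu),
\end{equation*}
which preserves area in $\zeta$ and is defined and invertible on a neighborhood of $\rho\le\rho_1$, reduces~\eqref{sys} to
\begin{equation}\label{nf}
\zeta'=\bigl(i\Omega_N(\rho,\alpha,\mu)-\tfrac14b\bigr)\zeta+R_1,\qquad
\widetilde X'=U_N(\rho,\alpha,\mu)+R_2,
\end{equation}
where $|R_{1,2}|\le(C_1N\mu)^{N+2}$. The functions $\Omega_N,U_N$ are real. Uniformly in $N$,
\begin{equation*}
\begin{gathered}
\Phi_N=B+O\bigl(\mu(|\zeta|+\cos\alpha)\bigr),\qquad G_N=O(\mu),\\
\Omega_N=\omega+O(\mu^2),\qquad U_N=\mu(2E/K-1)+O(\mu^2).
\end{gathered}
\end{equation*}
Moreover, $\partial_\zeta\Phi_N$, $\partial_\zeta G_N$, $\partial_\rho\Omega_N$ and $\mu^{-1}\partial_\rho U_N$ are bounded uniformly in $N$, and the $\psi$-component of $\Phi_N(0,0,\mu)$ is zero.
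\end{lemma}

\subsection{Motion on an Infinite Time Interval}

Without $R_1,R_2$, system~\eqref{nf} is solved by quadratures:
\begin{equation}\label{quad}
\begin{gathered}
\zeta_N=\sqrt{2I}\,l^{-1/4}e^{i\theta},\qquad I={\rm const},\\
\theta=\int\Omega_N(Il^{-1/2},\alpha,\mu)\,d\tau,\qquad
\widetilde X_N=\int U_N(Il^{-1/2},\alpha,\mu)\,d\tau.
\end{gathered}
\end{equation}
Let $\psi_N,P_N,X_N,x_N,y_N$ be the functions obtained from~\eqref{quad} by Lemma~\ref{lem} and~\eqref{xy}. We now compare them with a true motion on $\xi\ge\xi_0$, where $-\infty\le\xi_0<\infty$.

Let $l_*$ be the least value of $l$ on this interval and $\mu_*=\eps l_*^{-1/2}$. Fix $\rho_0<\rho_1<8/\pi$. We assume that at some point of the interval the state is in the libration region and
\begin{equation}\label{hyp}
l^{1/2}\rho\le l_*^{1/2}\rho_0 .
\end{equation}
We also assume $C_0N\mu_*\le1$, with $C_0$ large compared with $C_1$.

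Since $d\tau=d\xi/(\eps\sqrt l)$ and $\int_\xi^\infty l^{-5/4}d\xi\le Cl^{-1/4}$ for $\xi\ge0$, we have, with an absolute constant,
\begin{equation}\label{int}
\int_\tau^\infty\mu^p\,d\tau\le C\mu^{p-1}\qquad(\xi\ge0,\ p\ge3/2).
\end{equation}
In particular, the integral over the whole line is at most $C\eps^{p-1}$.

Put $e(\mu)=(C_1N\mu)^{N+2}$, and use the variables of Lemma~\ref{lem}. The function $\eta=l^{1/4}\zeta$ satisfies
\begin{equation*}
\eta'=i\Omega_N\eta+O\bigl(l^{1/4}e(\mu)\bigr),\qquad l^{1/4}=(\eps/\mu)^{1/2}.
\end{equation*}
By~\eqref{int}, the total variation of $|\eta|$ is at most $Cl_*^{1/4}e(\mu_*)/\mu_*$. Here $e(\mu_*)/\mu_*\le C_1N(C_1/C_0)^{N+1}$, which is small uniformly in $N$. At the point in~\eqref{hyp} we have $|\eta|\le l_*^{1/4}(\sqrt{2\rho_0}+C\mu_*)$. So the motion never reaches $\rho=\rho_1$, and $|\eta|$ has a limit $\sqrt{2I}$ as $\xi\to+\infty$. Since $l^{1/4}\mu\to0$, we have $I=\lim l^{1/2}\rho$ in the original variables too. In particular $I$ does not depend on $N$.

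For $\xi\ge0$, inequality~\eqref{int} gives $|\rho-Il^{-1/2}|\le Ce(\mu)/\mu$. With $\theta$ and $\widetilde X_N$ from~\eqref{quad}, it follows that
\begin{equation*}
(\eta e^{-i\theta})'=O\bigl(l^{1/4}e(\mu)/\mu\bigr),\qquad
(\widetilde X-\widetilde X_N)'=O(e(\mu)).
\end{equation*}
Both right-hand sides are integrable. Choose the constants in~\eqref{quad} so that $\eta e^{-i\theta}\to\sqrt{2I}$ and $\widetilde X-\widetilde X_N\to0$. One more application of~\eqref{int} gives
\begin{equation*}
|\zeta-\zeta_N|+|\widetilde X-\widetilde X_N|\le Ce(\mu)/\mu^2\le(C_2N\mu)^N,
\end{equation*}
where $C_2$ does not depend on $N$.

For $\xi<0$ we have instead $|\rho-Il^{-1/2}|\le Cl^{-1/2}e(\eps)/\eps$. We integrate backwards from $\xi=0$, using
\begin{equation*}
\int_\tau^0l^{-1/2}d\tau\le\eps^{-1}(1+\ln l),\qquad\int_{-\infty}^0\mu l^{-1/2}d\tau\le C.
\end{equation*}
This gives $|\zeta-\zeta_N|\le Cl^{-1/4}(1+\ln l)e(\eps)/\eps^2$ and $|\widetilde X-\widetilde X_N|\le Ce(\eps)/\eps$. Returning to the original variables and enlarging $C_0$, we arrive at the main estimate.

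\begin{theorem}\label{th1}
For every $\rho_0<8/\pi$ there is $C_0$ with the following property. Let $N\ge1$ and $C_0N\mu_*\le1$, and let a motion satisfy~\eqref{hyp} at some point of the interval $\xi\ge\xi_0$. Then it is a libration on the whole interval, and $I=\lim_{\xi\to+\infty}l^{1/2}\rho$ exists. For suitable constants in~\eqref{quad},
\begin{equation*}
|\psi-\psi_N|+|P-P_N|+\frac{|x-x_N|+|y-y_N|}{l}\le
\begin{cases}(C_0N\eps)^N\,l^{-N/2},&\xi\ge0,\\ (C_0N\eps)^N,&\xi<0,\end{cases}
\end{equation*}
on the whole interval. In particular, for fixed finite $\xi_0$ and small $\eps$, the choice $N=\lfloor1/(3C_0\eps)\rfloor$ determines $\psi$, $x$ and $y$ with error at most $e^{-c/\eps}$ for all $\xi\ge\xi_0$.
\end{theorem}

Let us write out the leading terms. Take $N=2$ and fix a finite $\xi_0$. The terms $O(\mu^2)$ in $\Omega_N$ and $U_N$ contribute $O(\eps)$ by~\eqref{int}. Since $|\zeta_N|=O(l^{-1/4})$ and $\cos\alpha=1/l$, we also have
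\begin{equation*}
h\circ\Phi_N-h\circ B=O\bigl(\mu(|\zeta_N|+\cos\alpha)^2\bigr)=O(\eps/l).
\end{equation*}
Together with~\eqref{xy}, this gives the transgression curve.

\begin{corollary}\label{cor1}
Define $k(\xi)$ by $\frac8\pi(E-(1-k^2)K)=Il^{-1/2}$. As $\eps\to0$, uniformly for $\xi\ge\xi_0$,
\begin{equation*}
\begin{aligned}
x&=X_*+\int_{\xi_0}^{\xi}\Bigl(\frac{2E}{K}-1\Bigr)\frac{d\xi}{l}+\frac{\eps\xi}{\sqrt l}\,P+O(\eps),\\
y&=y_*+l(1-2k^2)+O(\eps).
\end{aligned}
\end{equation*}
Up to $O(\eps)$, the variables $\psi,P$ are given by~\eqref{aa} with $\theta=\theta_*+\eps^{-1}\int_{\xi_0}^\xi\omega\,l^{-1/2}d\xi$. Here $X_*$ and $\theta_*$ are constants.
\end{corollary}

For $I=0$ the leading terms are $x=\operatorname{arsinh}\xi+{\rm const}$ and $y=l+{\rm const}$, which is the catenary.

\subsection{Oscillations of Small Amplitude}

Let us now turn to the case $I=O(\eps^2)$ considered in~\cite{KV}. Take $N=4$ and put $\Delta=\sqrt{2I}\,l^{-1/4}$. We write $O_j$ for an analytic function of $(\zeta,\alpha,\mu)$ that vanishes to order $j$ in $(\zeta,\mu)$.

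The first harmonic of $\psi_N$ in $\theta$ is $\Re(\nu\zeta)$, where $\nu(\rho,\alpha,\mu)=1+O_1$ is analytic. We write it as $A\cos\vartheta$, with $A=\Delta|\nu|$ and $\vartheta=\theta+\arg\nu$. Then $\vartheta'=\Omega(\rho,\alpha,\mu)=1+O_1$. By Lemma~\ref{lem}, the function $\psi_N$ satisfies~\eqref{second}, and $P_N=\psi_N'+a$, up to analytic terms divisible by $\mu^6$. Differentiating a function of $(\rho,\alpha,\mu)$ raises its order by one. So the harmonics of~\eqref{second} other than the first give
\begin{equation*}
\psi_N=ab+A\cos\vartheta-\tfrac1{192}\Delta^3\cos3\vartheta+O_4 .
\end{equation*}
The coefficient of $\cos\vartheta$ in~\eqref{second}, and the area relation $\oint P_N\,d\psi_N=\pi\Delta^2$, give
\begin{equation*}
A''+\tfrac12bA'+\bigl(1-\Omega^2-\tfrac18A^2\bigr)A=\Delta\,O_4,\qquad
\Omega A^2=\Delta^2(1+O_4).
\end{equation*}
The first relation shows that $\Omega=1+O_2$, and then the second shows that $A=\Delta(1+O_2)$. Since $\Delta''+\frac12b\Delta'=(\frac1{16}b^2-\frac14a^2)\Delta$, we find
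\begin{equation*}
\Omega=1-\frac{a^2}8+\frac{b^2}{32}-\frac{\Delta^2}{16}+O_4,\qquad
A=\Delta\Bigl(1+\frac{a^2}{16}-\frac{b^2}{64}+\frac{\Delta^2}{32}+O_4\Bigr).
\end{equation*}
The remainder in $\Omega$ changes the phase by $O(\int(\Delta^4+\mu^4)d\tau)=O(\eps^3)$ over all time. To compare with~\cite{KV}, we pass to the phase $\Theta=\vartheta+b/8$, use $b'=a^2-b^2/2$, and expand in $b$.

\begin{corollary}\label{cor2}
If $I=O(\eps^2)$, then uniformly for $\xi\ge\xi_0$
\begin{equation}\label{third}
\begin{aligned}
\psi={}&ab+\Delta\cos\Theta+\frac{b\Delta}8\sin\Theta\\
&+\frac{\Delta\cos\Theta}{192}\Bigl(\Delta^2(5+4\sin^2\Theta)+12a^2-\frac92b^2\Bigr)+O(\eps^4),
\end{aligned}
\end{equation}
where $\Theta'=1-\Delta^2/16-b^2/32$. The same accuracy holds after differentiation in $\tau$.
\end{corollary}

Formula~(22) of~\cite{KV} has the same $\Delta$ and the same phase, but $6b^2$ in place of $\frac92b^2$. The two formulas prescribe the same initial data at $\xi=0$. Thus the error of the earlier formula is $\frac1{128}b^2\Delta\cos\Theta+O(\eps^4)$, which is of \emph{third} order. The reason is that a fourth order term of the amplitude equation accumulates over the time $1/\eps$. In the notation of~\cite{KV}, the factor $2r^2-\xi^2$ should read $2r^2-\frac34\xi^2$. For the data used there the missing term is below $0.003\,\eps^3$, so it is easily masked in a numerical test.

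\subsection{Motion for an Arbitrary Value of the Parameter}

Let us now fix any $\eps>0$ and any initial state. As $\tau\to\infty$ we have $b\sim2/\tau$ and $a=O(\tau^{-3})$. By~\eqref{hprime}, $h$ has a limit $h_\infty$, and
\begin{equation}\label{tail}
h(\tau)-h_\infty=\frac12\int_\tau^\infty bP^2d\tau+O(\tau^{-2}),
\end{equation}
with a convergent integral. On late intervals of bounded length the motion is close to a motion of the simple pendulum with energy $h_\infty$. If $h_\infty\ne0,2$, that energy level contains no equilibrium. Then $\int_\tau^{\tau+1}P^2d\tau\ge c$ for large $\tau$, and the integral in~\eqref{tail} diverges. So $h_\infty$ is $0$ or $2$.

Suppose that $h_\infty=2$ but $(\psi,P)$ does not tend to $(\pi,0)$. The motion then follows the separatrix again and again, and passes through $\psi=0$ at infinitely many late times $\tau_1<\tau_2<\cdots$. The intervals $[\tau_n,\tau_n+1]$ are disjoint and $|P|\ge1$ on them, so $\sum1/\tau_n<\infty$. By~\eqref{tail}, $h-2\ge c/\tau_n$ on $[\tau_n/2,\tau_n]$ for large $n$. Since $P^2=2(h-2)+4\cos^2(\psi/2)$, on this interval
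\begin{equation*}
|\psi'|\ge c\bigl(\tau_n^{-1}+\cos^2(\psi/2)\bigr)^{1/2}.
\end{equation*}
A full turn therefore takes time at most $C\ln\tau_n$, so that $\tau_n-\tau_{n-1}\le C\ln\tau_n$. This gives $\tau_n=O(n\ln n)$, which contradicts $\sum1/\tau_n<\infty$.

Next, consider solutions that tend to $\pi$ and satisfy $|\psi-\pi|\le1$ for $\tau\ge n$. The difference $D$ of two of them obeys $D''+\frac12bD'=qD$ with $q>0$. If $D(n)=0$, the maximum principle gives $D\equiv0$. So at $\tau=n$ there is at most one such state for each value of $\psi$, and these states form a null set. Taking the union over integers $n$, we see that the initial data with $h_\infty=2$ have measure zero.

Finally, if $h_\infty=0$, then~\eqref{hyp} and $C_0N\mu_*\le1$ hold for large $\xi_0$. Taking $N=2$ as in Corollary~\ref{cor1}, and expanding in $\rho=Il^{-1/2}$, we obtain the following.

\begin{theorem}\label{th2}
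For every $\eps>0$, each motion tends to $(\psi,P)=(0,0)$ or $(\pi,0)$ as $t\to\infty$. The second case occurs only for initial data of measure zero. In the first case Theorem~\ref{th1} applies, for each $N$, from some time on. In particular, with $\theta=\frac2\eps\sqrt\xi-\frac{I}{8\eps}\ln\xi+\theta_\infty$ and constants $\theta_\infty,x_\infty$,
\begin{equation*}
\begin{aligned}
\psi&=\sqrt{2I}\,\xi^{-1/4}\cos\theta+O(\xi^{-3/4}),\\
x&=\ln\xi+x_\infty-\eps\sqrt{2I}\,\xi^{1/4}\sin\theta+O(\xi^{-1/4}),\\
y&=\xi-I\sqrt\xi+O(1).
\end{aligned}
\end{equation*}
\end{theorem}

Thus, for $I>0$, the angular oscillations die out, while the horizontal oscillations of the instant center grow without bound.

\subsection{Oscillations Beyond All Orders}

Every normal form~\eqref{quad} has a solution with $I=0$, which never oscillates. Let us show that for small $\eps$ the true system has no such motion on the whole line, and compute the defect.

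\paragraph{Complex time.} We have $\tau=\sigma/\eps$, where $\sigma=\int_0^\xi(1+u^2)^{-1/4}du$. By the Schwarz--Christoffel formula, $\sigma$ maps the half-plane $\Re\xi\ge0$ onto the region $\Re\sigma\ge0$, $|\Im\sigma|\le\kappa+\Re\sigma$. The points $\xi=\pm i$ go to $\pm i\kappa$, where
\begin{equation*}
\kappa=\int_0^1\frac{du}{(1-u^2)^{1/4}}=\frac{\sqrt\pi\,\Gamma(3/4)}{2\Gamma(5/4)}=1.198\ldots
\end{equation*}
Note that $d(l^{3/2})/d\sigma=\frac32\xi$, and that $\sigma\sim2\sqrt\xi$ at infinity. Hence $|a|+|b|\le C/d$ in this region, where $d$ now denotes the distance from $\tau$ to $\pm i\kappa/\eps$. At $\tau=i\kappa/\eps+z$, with $z$ fixed and $\eps\to0$,
\begin{equation}\label{lim}
l^{3/2}\sim\tfrac32i\eps z,\qquad a\to-\frac{2i}{3z},\qquad b\to\frac2{3z}.
\end{equation}
The limiting form of~\eqref{second} is
\begin{equation}\label{inner}
\Psi''+\frac{\Psi'}{3z}+\sin\Psi=-\frac{4i}{9z^2}.
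\end{equation}

For a large fixed $R$ we solve~\eqref{second} and~\eqref{inner} in the respective domains
\begin{equation*}
\begin{aligned}
T&=\{\Re\tau\ge0,\ |\Im\tau|\le\kappa/\eps-R+\Re\tau/\sqrt3\},\\
T_\infty&=\{\Re z\ge0,\ |\Im z|+\Re z/\sqrt3\ge R\}.
\end{aligned}
\end{equation*}
In $T_\infty$ we put $d=|z|$. Both domains are invariant under adding the cone $|\arg t|\le\pi/6$. In both, $d\ge R/2$, and so $d(\tau)\le(1+|t|)\,d(\tau+t)$.

The functions $w_\pm=\psi'\pm i\psi$ must satisfy $w_\pm'=\pm iw_\pm+F$, where $F=ab-\frac12b\psi'+\psi-\sin\psi$. It is enough to solve
\begin{equation}\label{fix}
w_\pm(\tau)=-\int_0^{\infty e^{\mp i\pi/6}}e^{\mp it}F(\tau+t)\,dt .
\end{equation}
We work with functions holomorphic inside the domain and continuous up to its boundary, in the norm $\sup d^2|\cdot|$. The kernel has modulus $e^{-|t|/2}$, so the integral operators are bounded uniformly in $\eps$ and $R$. The term $ab$ has bounded norm, and the rest of $F$ has Lipschitz constant $O(1/R)$ on any fixed ball. So~\eqref{fix} is a contraction, and the same is true for~\eqref{inner}. We obtain solutions $\psi_+$ in $T$ and $\Psi$ in $T_\infty$, which are $O(d^{-2})$ together with their first derivatives.

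Uniqueness of the fixed points gives $\psi_+(\bar\tau)=\overline{\psi_+(\tau)}$ and $\Psi(\bar z)=-\overline{\Psi(z)}$. The iterations converge uniformly in $\eps$, and by~\eqref{lim} and dominated convergence each iterate has a limit as $\eps\to0$. Hence
\begin{equation}\label{conv}
\psi_+(i\kappa/\eps-iY)\to\Psi(-iY)\qquad(Y\ge R,\ \eps\to0).
\end{equation}

\paragraph{Matching.} Since $b$ and $ab$ are odd in $\tau$, the function $\psi_-(\tau)=-\psi_+(-\tau)$ also solves~\eqref{second}. Put $D=\psi_+-\psi_-$ and $w=l^{1/4}D$. Then
\begin{equation}\label{w}
w''+\bigl(\tfrac1{16}b^2-\tfrac14a^2\bigr)w+l^{1/4}(\sin\psi_+-\sin\psi_-)=0 .
\end{equation}
On the segment $\tau=iu$, $|u|\le\kappa/\eps-R$, we have $D=2\Re\psi_+$, and $w$ is even. There~\eqref{w} takes the form $w_{uu}=(1+q)w$ with $|q|\le C/d^2$. As a function of $u$, therefore,
\begin{equation*}
w(u)=w(0)\cosh u+\int_0^u\sinh(u-u_1)\,q(u_1)w(u_1)\,du_1 .
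\end{equation*}
Since $\sinh(u-u_1)\cosh u_1\le\cosh u$, Gronwall's inequality gives
\begin{equation*}
w(u)=2\psi_+(0)\cosh u\,\bigl(1+O(1/Y)\bigr)\qquad\text{at }u=\kappa/\eps-Y,
\end{equation*}
uniformly in $\eps$. Put
\begin{equation*}
J(\eps)=\eps^{-1/6}e^{\kappa/\eps}\psi_+(0),\qquad
M(Y)=2(3Y/2)^{1/6}e^Y\Re\Psi(-iY).
\end{equation*}
By~\eqref{lim} and~\eqref{conv}, for each fixed $Y$ we have $J(\eps)(1+O(1/Y))=M(Y)+o(1)$ as $\eps\to0$. Taking one large $Y$ shows that $J$ is bounded. Any limit point $J_0$ of $J$ then satisfies $M(Y)=J_0+O(1/Y)$. Thus
\begin{equation}\label{J0}
\lim_{\eps\to0}J(\eps)=\lim_{Y\to\infty}M(Y)=J_0 .
\end{equation}

\paragraph{The constant.} The function $\Psi$ has an asymptotic expansion in powers of $1/z$, uniformly in $T_\infty$. Indeed, if $w_\pm$ have expansions with remainder $O(|z|^{-n})$, then $F$ has one with remainder $O(|z|^{-n-1})$. Expanding $(z+t)^{-j}$ in $t$ in~\eqref{fix} gives the same for $w_\pm$. The expansion is the unique formal solution of~\eqref{inner} in negative powers of $z$:
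\begin{equation*}
\Psi\sim i\sum_{n\ge1}(-1)^nc_nz^{-2n},\qquad c_1=\frac49,\qquad
c_{n+1}=4n\Bigl(n+\frac13\Bigr)c_n-\beta_{n+1}.
\end{equation*}
Here $\beta_n$ is the coefficient of $u^n$ in $\sinh U-U$, with $U=\sum c_ju^j$.

Let us integrate $\Psi z^{2n-1}$ around the half-annulus $2R\le|z|\le L$, $\Re z\ge0$, and let $L\to\infty$. The outer arc contributes $-(-1)^n\pi c_n$ in the limit, since the other odd powers of $z$ integrate to zero over it. The inner arc contributes $O((2R)^{2n})$. On the straight sides we use $\Psi(-iY)-\Psi(iY)=2\Re\Psi(-iY)$. Together with~\eqref{J0}, this gives
\begin{equation}\label{late}
\begin{aligned}
c_n&=\frac2\pi\int_{2R}^\infty\Re\Psi(-iY)\,Y^{2n-1}dY+O\bigl((2R)^{2n}\bigr)\\
&=\Bigl(\frac{J_0}\pi\Bigl(\frac23\Bigr)^{1/6}+o(1)\Bigr)\Gamma\Bigl(2n-\frac16\Bigr).
\end{aligned}
\end{equation}

On the other hand, the recurrence without the terms $\beta_n$ has the solution
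\begin{equation*}
\gamma_n=\frac{4^n\,\Gamma(n)\Gamma(n+1/3)}{3\Gamma(1/3)}\sim\frac{2^{7/6}\sqrt\pi}{3\Gamma(1/3)}\,\Gamma\Bigl(2n-\frac16\Bigr),
\end{equation*}
and $c_n/\gamma_n=1-\sum_{j\le n}\beta_j/\gamma_j$. Suppose that $0<c_j\le\gamma_j$ for $j<n$. The sequence $\gamma_j$ is logarithmically convex, so a product of $p$ of its terms with indices summing to $n$ is at most $\gamma_1^{p-1}\gamma_{n-p+1}$. There are $\binom{n-1}{p-1}$ such products. Also $\gamma_n/\gamma_{n-p+1}\ge4^{p-1}((n-1)!/(n-p)!)^2$. Hence $\beta_1=\beta_2=0$ and, for $n\ge3$,
\begin{equation*}
0<\frac{\beta_n}{\gamma_n}\le\sum_{\substack{3\le p\le n\\ p\ {\rm odd}}}\frac{9^{1-p}}{p!\,(p-1)!}\,\frac{(n-p)!}{(n-1)!}<\frac1{900\,(n-1)(n-2)} .
\end{equation*}
The right-hand sides sum to $1/900$, so the induction continues. Thus $c_n/\gamma_n$ decreases to a limit $\lambda$ with $1-\frac1{900}<\lambda<1$. Comparison with~\eqref{late} gives
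\begin{equation}\label{Lambda}
\Lambda:=2J_0=\frac{4\pi^{3/2}}{3^{5/6}\,\Gamma(1/3)}\,\lambda,\qquad 3.32<\Lambda<3.33 .
\end{equation}

\paragraph{Real time.} The solution $\psi_+$ has $I=0$, since it is $O(\tau^{-2})$ together with its derivative. Let us continue $\psi_-$ to $\tau\ge0$. There
$\sin\psi_+-\sin\psi_-=\sin D+O(d^{-2}|D|)$. Put $H=\frac12w'^2+l^{1/2}(1-\cos D)$. As long as $|D|\le1$, equation~\eqref{w} gives
\begin{equation*}
H'=O(d^{-2})\,ww'+\tfrac12b\,l^{1/2}\bigl(1-\cos D-\tfrac12D\sin D\bigr),
\end{equation*}
and therefore
\begin{equation}\label{H}
|H'|\le C\bigl(d^{-2}+b\,l^{-1/2}H\bigr)H .
\end{equation}
Here $\int_0^\infty d^{-2}d\tau=O(\eps)$ and $\int_0^\infty b\,l^{-1/2}d\tau=2$. The initial value $H(0)=1-\cos2\psi_+(0)$ is exponentially small. So $|D|\le1$ for all $\tau\ge0$, and $H(\infty)=H(0)(1+O(\eps))$. Since $l^{1/4}\psi_+$ and $l^{1/4}\psi_+'$ tend to zero, $H(\infty)$ is the value of $I$ for $\psi_-$. Thus $\sqrt{2I}\sim2\psi_+(0)$.

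Inequality~\eqref{H} also holds, for large $\tau$, if $\psi_-$ is replaced by any solution with $I=0$. In that case $H\to0$, which forces $H\equiv0$. So $\psi_+$ is the only solution with $I=0$. By symmetry, $\psi_-$ is the only one with $l^{1/2}\rho\to0$ as $\xi\to-\infty$. Finally, for $I=0$ Lemma~\ref{lem} gives $\psi_N=0$ at $\xi=0$, whatever $N$ is. We have proved the following.

\begin{theorem}\label{th3}
For small $\eps$, equation~\eqref{second} has exactly one solution with $l^{1/2}\rho\to0$ as $\xi\to-\infty$. This solution oscillates as $\xi\to+\infty$, and
\begin{equation*}
\sqrt{2I}=\bigl(\Lambda+o(1)\bigr)\,\eps^{1/6}e^{-\kappa/\eps}\qquad(\eps\to0),
\end{equation*}
with $\Lambda$ given by~\eqref{Lambda}. For the solution $\psi_+$, the error $\psi-\psi_N$ in Theorem~\ref{th1} at $\xi=0$ is $(\Lambda/2+o(1))\,\eps^{1/6}e^{-\kappa/\eps}$ for every admissible $N$.
\end{theorem}

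The same coefficients settle the question of convergence. The motion without oscillations is represented by the formal solution of~\eqref{second} in homogeneous polynomials of $a,b$:
\begin{equation}\label{series}
\psi=ab+(8a^3b-4ab^3)+\cdots=\sum_{n\ge1}\eps^{2n}l^{-3n}p_n(\xi),\qquad\deg p_n\le2n.
\end{equation}
The limits in~\eqref{lim} solve the equations for $a'$ and $b'$ exactly. Substituting them into~\eqref{series} therefore gives the formal solution of~\eqref{inner}, so that $p_n(i)=i(9/4)^nc_n$.

Suppose that~\eqref{series} converges, with some $\eps\ne0$, for each $\xi$ in a set of positive measure. Then $|p_n|\le C^n$ on a bounded set of positive measure. Choose $2n+1$ points of this set with mutual distances at least $c/n$. Lagrange interpolation at these points gives $|p_n(i)|\le C^n$ with a larger $C$. This contradicts $c_n\ge\lambda\gamma_n$.

\begin{corollary}
For almost every real $\xi$, the series~\eqref{series} diverges for all $\eps\ne0$.
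\end{corollary}

\subsection*{Conclusions.}

The librations of the almost holonomic pendulum and the drift of its instant center are given by quadratures, for finite amplitudes and all future time, with an exponentially small error. The third order approximation is justified once one coefficient is corrected. No order of normalization reduces the error below a constant times $\eps^{1/6}e^{-\kappa/\eps}$, and an oscillation of this size is actually excited in passing the vertex of the catenary.

Two matters are left open. We have not shown that the constant $c$ in Theorem~\ref{th1} can be taken arbitrarily close to $\kappa$. For motions that begin as rotations, our estimates apply only after capture into libration; the passage through the separatrix belongs to the theory of~\cite{N2}.

\begin{thebibliography}{99}

\bibitem{T1} Tatarinov Ya.~V. Consequences of nonintegrable perturbation of integrable constraints: model problems of low dimensionality. \textit{J. Appl. Math. Mech.} 1987. Vol.~51.

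\bibitem{T2} Tatarinov Ya.~V. Consequences of nonintegrable perturbation of integrable constraints: nonlinear effects of motion near the equilibrium manifold. \textit{J. Appl. Math. Mech.} 1992. Vol.~56.

\bibitem{KU} Kuleshov A.~S., Ulyatovskaya I.~I. The transgression effect in the problem of motion of an almost holonomic pendulum. \textit{Vestnik of Saint Petersburg University. Mathematics. Mechanics. Astronomy.} 2020. Vol.~7, no.~2. P.~356--361.

\bibitem{KV} Kuleshov A.~S., Vidov N.~M. Nonlinear effects in a weakly nonholonomic systems with a small degrees of freedom. arXiv:2508.10803, 2025.

\bibitem{N1} Neishtadt A.~I. The separation of motions in systems with rapidly rotating phase. \textit{J. Appl. Math. Mech.} 1984. Vol.~48. P.~133--139.

\bibitem{GL} Gelfreich V., Lerman L. Almost invariant elliptic manifold in a singularly perturbed Hamiltonian system. \textit{Nonlinearity.} 2002. Vol.~15. P.~447--457.

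\bibitem{KW} Kristiansen K.~U., Wulff C. Exponential estimates of symplectic slow manifolds. arXiv:1208.4219.

\bibitem{Su} Su T. On the accuracy of conservation of adiabatic invariants in slow-fast systems. arXiv:1103.1595.

\bibitem{KS} Kruskal M.~D., Segur H. Asymptotics beyond all orders in a model of crystal growth. \textit{Stud. Appl. Math.} 1991. Vol.~85. P.~129--181.

\bibitem{HM} Hakim V., Mallick K. Exponentially small splitting of separatrices, matching in the complex plane and Borel summation. \textit{Nonlinearity.} 1993. Vol.~6. P.~57--70.

\bibitem{BCGS} Baldom\'a I., Capi\'nski M.~J., Guardia M., Seara T.~M. Breakdown of heteroclinic connections in the analytic Hopf-Zero singularity: rigorous computation of the Stokes constant. arXiv:2206.13840.

\bibitem{N2} Neishtadt A.~I. Averaging method for systems with separatrix crossing. \textit{Nonlinearity.} 2017. Vol.~30. P.~2871--2917.

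\end{thebibliography}

\end{document}
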